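\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bd}{\mathbf d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bb}{\mathrm b}
\newcommand{\sg}{\mathsf g}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[A universal threshold for cutoff]{A universal threshold for cutoff\\ in randomly linked communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
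We attach half-edges to the vertices of an arbitrary weighted graph, whose components play the role of communities, and pair them uniformly at random. A reversible walk crosses the new edges at rate $\alpha$. Under one non-degeneracy condition, and whenever mixing requires a diverging number of crossings, we show that cutoff from a typical vertex is equivalent to a Lindeberg condition on the information produced between two crossings. Nothing is assumed on the number, size, degrees or geometry of the communities. It follows that every bounded-degree graph with components of size at least three acquires cutoff when a random matching of weight $1/\log N\ll\alpha\le1/10$ is added, and that the order $1/\log N$ cannot be improved. We also characterize cutoff for the configuration model with minimum degree three and arbitrarily heavy tails, and we prove worst-case versions of the cutoff results.
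\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting.}

Let $V$ be a finite set and $w:V\times V\to[0,\infty)$ a symmetric function. We think of the connected components of $(V,w)$ as \emph{communities}. They are deterministic and arbitrary. Each vertex $v$ also carries $\bd(v)\ge1$ half-edges. We write $\cH$ for the set of half-edges, assume that $N=|\cH|$ is even, and denote by $\bar x$ the vertex carrying $x\in\cH$. Let $\eta$ be a uniform pairing of $\cH$, and let $\alpha>0$.

The continuous-time walk $(X_t)$ has two kinds of moves. It goes from $u$ to $v$ at rate $w(u,v)/\bd(u)$; we call $L$ the generator of these moves. In addition, at rate $\alpha$ it picks a uniform half-edge $x$ of its current vertex and jumps to the vertex carrying $\eta(x)$; we call this a \emph{crossing} through $x$. The walk is reversible with respect to $\pi(v)=\bd(v)/N$.

The communities will enter only through the matrix
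$$K(x,y)=\frac{R(\bar x,\bar y)}{\bd(\bar y)},\qquad R=\alpha(\alpha-L)^{-1},\qquad x,y\in\cH.$$
This is the probability that the first crossing of a walk started at $\bar x$ goes through $y$. The matrix $K$ is symmetric, stochastic and positive semi-definite, and it does not depend on $\eta$. Our standing assumption is
\begin{equation}\label{kappa}
\kappa=\max_{x,y\in\cH}K(x,y)\le\frac25 .
\end{equation}
Here are the two main examples.
\begin{itemize}
\item[(A)] \emph{A graph with a weak random matching.} Here $w$ is the adjacency matrix of a graph $G$ whose components have at least three vertices, $\bd\equiv1$, and $\alpha\le1/10$. We check \eqref{kappa} in Section~\ref{sec:cor}.
\item[(B)] \emph{The configuration model.} Here $w=0$, $\alpha=1$ and $\min\bd\ge3$, so that $\kappa\le1/3$. Then $X$ is the rate-one simple random walk on the random multigraph with degrees $\bd$.
\end{itemize}

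Let $P_t$ be the semigroup of $X$ given $\eta$, and put
$$\cD_v(t)=\|P_t(v,\cdot)-\pi\|_{\textsc{tv}},\qquad \cD(t)=\max_{v\in V}\cD_v(t).$$
We consider sequences of models with $N\to\infty$, in which all parameters may vary. There is \emph{cutoff from a typical vertex} at the deterministic time $t_\star$ if, for $v\sim\pi$ independent of $\eta$ and every $\varepsilon\in(0,1)$,
$$\cD_v((1-\varepsilon)t_\star)\to1\quad\text{and}\quad\cD_v((1+\varepsilon)t_\star)\to0\quad\text{in probability.}$$
There is \emph{worst-case cutoff} if the same holds for $\cD$.

\subsection{Results.}

Let $Y$ be uniform on $\cH$ and, given $Y$, let $Z$ have law $K(Y,\cdot)$. Define
$$J=-\log K(Y,Z),\qquad h=\E[J],\qquad\Lambda=\frac{\log N}{h}.$$
Thus $J$ is the information produced between two crossings, and $\log(1/\kappa)\le h\le\log N$. The number of crossings needed for mixing will be of order $\Lambda$. Our criterion is the Lindeberg condition
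\begin{equation}\label{L}
\E\big[J\,\ind_{J>\delta\log N}\big]=o(h)\qquad\text{for every }\delta>0 .
\end{equation}
It implies $\Lambda\to\infty$.

\begin{theorem}\label{thm:cutoff}
Assume \eqref{kappa} and \eqref{L}. Then there is cutoff from a typical vertex at time
$$t_\star=\frac{\log N}{\alpha\fh},$$
where $\fh$ is the entropy defined in Section~\ref{sec:entropy}. It satisfies $ch\le\fh\le h$ for an absolute constant $c>0$, and $\fh\sim h$ if $\kappa\to0$. There is also worst-case cutoff at $t_\star$ if $\Lambda\gg\log\log N$, or if the rows of $K$ are permutations of one another.
\end{theorem}

\begin{theorem}\label{thm:no}
Assume \eqref{kappa} and $\Lambda\to\infty$. If \eqref{L} fails, there is no cutoff from a typical vertex.
\end{theorem}

When $\kappa\to0$ we can describe the whole profile, with or without cutoff. Let $S_j$ be a sum of $j$ independent copies of $J$.

\begin{theorem}\label{thm:profile}
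Assume $\kappa\to0$ and $\Lambda\to\infty$. Fix $u>0$ and $\varepsilon\in(0,1)$, and let $v\sim\pi$. With high probability,
$$\P\big(S_{\lceil(1+\varepsilon)u\Lambda\rceil}\le(1-\varepsilon)\log N\big)-\varepsilon\ \le\ \cD_v\Big(\frac{u\Lambda}\alpha\Big)\ \le\ \P\big(S_{\lfloor(1-\varepsilon)u\Lambda\rfloor}\le(1+\varepsilon)\log N\big)+\varepsilon .$$
\end{theorem}

Ben-Hamou \cite{BH} found that cutoff on two random communities appears when the strength of the links between them passes the order $1/\log N$. The same order turns out to be the threshold above which the shape of the communities no longer matters.

\begin{corollary}\label{cor:universal}
In example (A), assume that $G$ has bounded degrees. If $\alpha\gg1/\log N$, there is cutoff from a typical vertex. If $\alpha\gg\log\log N/\log N$, there is worst-case cutoff. Conversely, for every sequence $\alpha=O(1/\log N)$ there are bounded-degree graphs $G$ for which there is no cutoff from a typical vertex.
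\end{corollary}

\begin{corollary}\label{cor:transitive}
In example (A), assume that $G$ is connected and vertex-transitive, with bounded degree. If $h=o(\log N)$, there is worst-case cutoff. If moreover $\alpha\to0$, it occurs at time $\log N/(\alpha h)$.
\end{corollary}

\begin{corollary}\label{cor:config}
In example (B), assume $\max\bd=o(N)$, and let $D=\bd(v)$ with $v\sim\pi$. There is cutoff from a typical vertex if and only if
$$\E\big[\log D\ \ind_{D>N^\delta}\big]=o(\E[\log D])\qquad\text{for every }\delta>0 .$$
If in addition $\E[\log D]\ll\log N/\log\log N$, there is worst-case cutoff.
\end{corollary}

For instance, there is worst-case cutoff whenever $\log D$ is uniformly integrable. This covers power-law degrees with any exponent larger than $2$, whose maximum is a power of $N$.

The condition $\Lambda\to\infty$ in Theorem~\ref{thm:no} is natural. If $\Lambda$ stays bounded, then mixing starts after boundedly many crossings (Proposition~\ref{prop:early}), and the question partly concerns the unperturbed graph.

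Let us describe the difficulty. The usual strategy shows that at the entropic time the walk has a density of size $N^{o(1)}$, and then finishes with the Poincar\'e inequality. In general the gap is only of order $\alpha$, so this last step takes $o(\log N)$ crossings, which may be far more than $\Lambda$. We measure information on the cover of the actual random graph, instead of on a limiting tree. This has two benefits. The density bound becomes polynomial in $\Lambda$, however slowly $\Lambda$ diverges. Moreover, concentration of information can be proved for each fixed pairing, from the spectral gap alone.

\subsection{Related work.}

Cutoff on random regular graphs is due to Lubetzky and Sly \cite{LS}. For the configuration model it was proved by Ben-Hamou and Salez \cite{BS} for the non-backtracking walk, and by Berestycki, Lubetzky, Peres and Sly \cite{BLPS} and Ben-Hamou, Lubetzky and Peres \cite{BLP} for the simple random walk. These results require in particular a maximum degree $N^{o(1)}$. Sly and Yang \cite{SY} recently treated preferential attachment graphs.

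In \cite{BH}, two bounded-degree configuration models are joined by a fraction $\alpha$ of the edges, and the non-backtracking walk is studied. That paper asks about larger degrees, more communities and the simple random walk. Hermon, \v Sarkovi\'c and Sousi \cite{HSS2} obtained the same threshold for the simple random walk on a bounded number of such communities.

The closest results concern deterministic communities. Hermon, Sly and Sousi \cite{HSS} proved cutoff after adding a random matching to a bounded-degree graph. Baran, Hermon, \v Sarkovi\'c and Sousi \cite{BHSS} gave the matching a weight $\alpha$. They proved cutoff when $\log(1/\alpha)\ll\log N$ for graphs of polynomial growth, and when $1/\alpha\ll\log N$ for graphs of linear entropy growth. They also obtained converses for transitive graphs of polynomial growth and for expanders. Both papers consider the worst starting point in discrete time, so their statements and ours are not formally nested. What is new here is a necessary and sufficient condition, valid without assumptions on growth or degrees. Other Markov chains with a random permutation built in are studied in \cite{BCS,BP,Dub}.

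The use of an $\ell^2$ bound followed by the Poincar\'e inequality comes from \cite{BLPS}, and the use of a maximal inequality from \cite{BHP}. Entropy on a covering graph is central in \cite{BL}. Our entropy identities are those of Kaimanovich and Vershik \cite{KV}. We also use the random-order entropy argument of Radhakrishnan \cite{Rad} and the Green metric of \cite{BHM}.

\subsection{Open questions.}
\begin{itemize}
\item Peres conjectured that all vertex-transitive expanders have cutoff (see \cite{Salez}). We do not settle this. Corollary~\ref{cor:transitive} needs a perturbation that the walk feels many times before it mixes.
\item Does worst-case cutoff hold in Corollary~\ref{cor:universal} for all $\alpha\gg1/\log N$?
\item Our links are weak but present at every vertex, whereas those of \cite{BH} are sparse and have unit weight. What is the universal threshold for sparse links?
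\item What are the window and the profile inside it under \eqref{L}?
\end{itemize}

\section{The lifted walk and a coupling}

Constants $c,C$ are absolute unless stated otherwise. We write $\bb$ for the binary entropy function, and $\Pi$ for the permutation matrix of $\eta$. We will use that
\begin{equation}\label{tail}
\E\big[J\,\ind_{J>2\log N}\big]=O(\log N/N),
\end{equation}
which holds because each row of $K$ has $N$ entries.

\subsection{The lifted walk.}

Let $T_1<T_2<\cdots$ be the crossing times; they form a Poisson process of rate $\alpha$. Let $Z_i$ be the half-edge used at time $T_i$, and $Y_i=\eta(Z_i)$. If $X_0=\bar y$, we put $Y_0=y$. Then $(Y_i)$ is a Markov chain with doubly stochastic matrix $Q=K\Pi$. Given $\eta$, we write $\bP_y$ for its law started at $y$, and $\bP$ for its stationary law. The symbol $\P$ also averages over $\eta$. Under $\bP$, each $J_i=-\log K(Y_{i-1},Z_i)$ has the law of $J$.

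Consider the free group generated by $\cH$, with $z^{-1}=\eta(z)$. Its Cayley graph is a tree. We call its elements \emph{copies}, and the identity the \emph{root}. The lifted walk is
$$W_j=(\omega_j,Y_j),\qquad\omega_j=Z_1\cdots Z_j .$$
Its \emph{information} is $I_j=-\log p_j(Y_0,W_j)$, where $p_j(y,\cdot)$ is the law of $W_j$ under $\bP_y$. Let $I_{i,j}$ be the same quantity computed from the trajectory between steps $i$ and $j$. Then
\begin{equation}\label{sub}
I_1=J_1,\qquad I_j\le I_i+I_{i,j},\qquad Q^j(Y_0,Y_j)\ge e^{-I_j}.
\end{equation}
Put $\rho=2\sqrt{\kappa(1-\kappa)}\le0.98$ and $r=\kappa/(1-\kappa)\le2/3$.

\begin{lemma}\label{lem:drift}
For every $\eta$, every $y$ and every copy $g$, we have $\bP_y(\omega_j=g)\le\rho^j$. If $g$ is a neighbor of the root, it is ever visited with probability at most $r$. Finally, $\bP_y(|\omega_j|\le m)\le0.98^j(3/2)^{m/2}$.
\end{lemma}

\begin{proof}
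The distance $\ell_j$ from $\omega_j$ to $g$ changes by $\pm1$ at each step. At most one half-edge makes it decrease, so this has conditional probability at most $\kappa$. Hence $\rho^{-j}r^{\ell_j/2}$ and $r^{\ell_j}$ are supermartingales, which gives the first two claims. For the last one, take $g$ to be the root and replace $\kappa$ by $2/5$.
\end{proof}

\subsection{A coupling.}\label{sec:coupling}

Run two walks for $j$ steps from the same half-edge $y$, independently given $\eta$. Consider all the pairs $(\omega_i,Y_i)$ and $(\omega_{i-1},Z_i)$ produced by either walk. We say that there is a \emph{collision} if some half-edge appears in two such pairs with different copies.

\begin{lemma}\label{lem:coupling}
For every $y$ and $j\ge1$, a collision has probability at most $Cj^4/N$ under $\P$.
\end{lemma}

\begin{proof}
Let $U_0=y$, and let $U_1,U_2,\dots$ be independent and uniform on $\cH$. For each $a\ge0$ and each of the two walkers, sample an independent Markov chain with matrix $K$ started at $U_a$. Let $\cU_a$ consist of $U_a$ and the first $j$ points of these two chains.

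We define an \emph{ideal model} by running the walkers one after the other, numbering the copies in order of discovery. A walker in copy $a$ leaves it through the next unused point $z$ of its own chain for that copy. If $z$ has not yet been paired within this copy, a new copy $a'$ is discovered and we pair $z$ with $U_{a'}$. On a tree, a walker first enters copy $a$ through $U_a$, and always comes back through the half-edge by which it last left. So its steps do have transition matrix $K$, and Lemma~\ref{lem:drift} also holds in the ideal model.

This construction generates $\eta$ and the true walks correctly until either $z$ is already paired in another copy, or $U_{a'}$ is already paired or equal to $z$. If $\cU_0,\dots,\cU_{2j}$ are disjoint, neither of these happens and there is no collision. These sets are independent, and for $a\ge1$ each point of $\cU_a$ is uniform. Hence they fail to be disjoint with probability at most $(2j+1)^4/N$.
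\end{proof}

\subsection{Expansion.}

Inner products on $\cH$ are taken with respect to the uniform probability. Let $\widetilde Q=K^{1/2}\Pi K^{1/2}$.

\begin{lemma}\label{lem:gap}
There is an event $\cG$ with $\P(\cG)\to1$ on which $P_t$ has spectral gap at least $c\alpha$, and the eigenvalues of $\widetilde Q$ on mean-zero functions lie in $[-1,1-c]$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and $1\le a\le N/2$. Call a set $A\subset\cH$ of size $a$ \emph{closed} if $\sum_{x\in A,y\notin A}K(x,y)\le\varepsilon a$. We first count closed sets.

Suppose that there is one, and let $(\xi_x)$ be the indicator of a uniformly chosen closed set. For each $x$, draw $y,y'$ independently from $K(x,\cdot)$, conditioned on $x,y,y'$ being distinct. By \eqref{kappa}, the conditioning event has probability at least $\frac35\cdot\frac15\ge\frac19$. Now apply the chain rule for entropy in a uniformly random order. With probability $1/3$, the point $x$ precedes both $y$ and $y'$, and we bound its conditional entropy by $\bb(\P(\xi_x=1))$. Otherwise we bound it by $\bb(\P(\xi_x\ne\xi_y))+\bb(\P(\xi_x\ne\xi_{y'}))$. Since $\sum_{x,y}K(x,y)\P(\xi_x\ne\xi_y)\le2\varepsilon a$, concavity of $\bb$ gives
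$$\log\#\{\text{closed sets}\}\le\frac N3\,\bb\Big(\frac aN\Big)+2N\,\bb\Big(\frac{18\varepsilon a}N\Big)\le\Big(\frac13+o_\varepsilon(1)\Big)N\,\bb\Big(\frac aN\Big).$$
Here $o_\varepsilon(1)$ tends to $0$ with $\varepsilon$, uniformly in $a$ and $N$.

If at most $\varepsilon a$ elements of $A$ are paired outside $A$, then $A$ contains an $\eta$-invariant set of size $a'\ge(1-\varepsilon)a$. There are at most $e^{a\bb(\varepsilon)}$ candidates for this set, and each is invariant with probability
$$\binom{N/2}{a'/2}\binom N{a'}^{-1}\le\binom N{a'}^{-1/2}\le(8a)^{1/4}e^{-(1-\varepsilon)N\bb(a/N)/2}.$$
We have $N\bb(a/N)\ge a\log(N/a)\ge a\log2$. So for small $\varepsilon$, the probability that this happens for some closed set of some size is at most $\sum_{a\le N/2}(8a)^{1/4}(N/a)^{-a/7}=o(1)$. Outside this event, Cheeger's inequality \cite[Chapter 13]{LP} applied to $(K+\Pi)/2$ gives
\begin{equation}\label{poincare}
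\langle f,(I-K)f\rangle+\langle f,(I-\Pi)f\rangle\ge c\|f\|^2\qquad\text{for all mean-zero }f .
\end{equation}

We have $-L\ge\alpha(I-R)$ as operators on $\ell^2(\pi)$. Hence the Dirichlet form of $X$ at a function $\varphi$ is at least $\alpha$ times the left side of \eqref{poincare} at $f(x)=\varphi(\bar x)$. This proves the first claim. For the second, let $f$ have mean zero and norm one, and let $g=K^{1/2}f$. Then
$$\langle f,(I-\widetilde Q)f\rangle=\langle f,(I-K)f\rangle+\langle g,(I-\Pi)g\rangle .$$
This is at least $1-\|g\|^2$. It is also at least $c\|g\|^2$, by \eqref{poincare} and the bound $\langle f,(I-K)f\rangle\ge\langle g,(I-K)g\rangle$.
\end{proof}

\subsection{Entropy.}\label{sec:entropy}

For fixed $\eta$, let $H(j)=\bE[I_j]$. This is the conditional entropy of $W_j$ given $Y_0$. It is subadditive by \eqref{sub}, so we can define
$$\fh_\eta=\lim_{j\to\infty}\frac{H(j)}j=\inf_{j\ge1}\frac{H(j)}j,\qquad\fh=\E[\fh_\eta].$$

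\begin{lemma}\label{lem:entropy}
For every $\eta$ and every $M\ge2$,
\begin{gather}
\max\{\log(1/\rho),\ (1-r)h-\log2\}\le\fh_\eta\le h,\label{ent1}\\
0\le H(M)-M\fh_\eta\le Ch\log M.\label{ent2}
\end{gather}
In particular $\fh_\eta\ge ch$, and $\fh\sim h$ if $\kappa\to0$. Moreover, $\fh_\eta/\fh\to1$ in probability.
\end{lemma}

\begin{proof}
We have $\fh_\eta\le H(1)=h$, and $\fh_\eta\ge\log(1/\rho)$ by Lemma~\ref{lem:drift}. By stationarity, $H(j)-H(j-1)$ is the mutual information of $Z_1$ and $W_j$ given $Y_0$. Fix $Y_0=y$, and let $q(z)$ be the probability that the reduced word $\omega_j$ starts with $z$. Given $Z_1=z$, this event has probability at least $1-r$, by Lemma~\ref{lem:drift}. By the data-processing inequality, the mutual information given $Y_0=y$ is at least
$$\sum_zK(y,z)\Big((1-r)\log\frac1{q(z)}-\log2\Big)\ge(1-r)\sum_zK(y,z)\log\frac1{K(y,z)}-\log2 .$$
Averaging over $y$ completes the proof of \eqref{ent1}.

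Next, $H(M)+H(j)-H(M+j)$ is the conditional entropy of $W_M$ given $(Y_0,W_{M+j})$. Let $g$ be the longest common prefix of $\omega_M$ and $\omega_{M+j}$, and let $\tau\le M$ be the first step at which $g$ is visited. Given $(Y_0,W_{M+j})$, the length of $g$ determines both $g$ and $Y_\tau$. These, together with $Z_{\tau+1},\dots,Z_M$, determine $W_M$. We encode the length of $g$ and $\tau$ uniformly, and the last $M-\tau$ steps with the matrix $K$. This bounds the conditional entropy by
$$2\log(M+1)+\sum_{i=1}^M\bE[J_i\ind_{\tau<i}].$$
The copy $g$ is also visited at some step $\ge M$. So on $\{\tau<i\}$, one of $\omega_0,\dots,\omega_{i-1}$ is visited at a step $\ge M$. Given the first $i$ steps, this has probability at most $\min\{1,CM\rho^{M-i}\}$. Hence the sum above is at most $Ch\log M$, and
$$H(M+j)\ge H(j)+H(M)-Ch\log M .$$
Iterating this inequality gives \eqref{ent2}.

Finally, fix $M$, and let two pairings differ by a switching, which affects four half-edges. The corresponding stationary walks can be coupled so that $(Y_0,W_M)$ agrees with probability at least $1-4M/N$. This variable takes at most $(N+1)^{M+2}$ values, so $H(M)$ changes by $O(M^2\log N/N)$. A function of a uniform pairing which changes by at most $\theta$ under a switching deviates from its mean by $s$ with probability at most $2e^{-s^2/(N\theta^2)}$ \cite[Theorem 2.19]{Wor}. Thus $H(M)-\E[H(M)]\to0$ in probability. Letting $M\to\infty$ in \eqref{ent2} proves the last claim.
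\end{proof}

\section{Proof of Theorem~\ref{thm:cutoff}}

\subsection{Concentration of information.}

\begin{proposition}\label{prop:conc}
Assume \eqref{L}, and let $j\asymp\Lambda$. Then both $I_j/(j\fh)$ and $\max_{i\le j}I_i/(j\fh)$ tend to $1$ in probability.
\end{proposition}

\begin{proof}
Fix an odd integer $M\ge3$. Put $q=\lfloor j/M\rfloor$ and $B_\ell=I_{(\ell-1)M,\ell M}$. We claim that
\begin{equation}\label{lln}
\sum_{\ell=1}^qB_\ell=qH(M)+o_\P(\log N).
\end{equation}
Let $B'_\ell=\min\{B_\ell,\delta\log N\}$. Since $B_1\le J_1+\dots+J_M$, condition \eqref{L} gives
$$\bE[B_\ell-B'_\ell]\le M\,\E\big[(J-\delta M^{-1}\log N)_+\big]=o(h).$$
So the truncation changes the sum by $o(\log N)$ in mean.

For $m\ge0$, the covariance of $B_\ell'$ and $B'_{\ell+1+m}$ under $\bP$ equals $\langle f,Q^{Mm}g\rangle$. Here $f$ and $g$ are the centered conditional means of $B_1'$ given $Y_M$ and $Y_0$ respectively, so their squared norms are at most $\bE[(B'_1)^2]$. For $k\ge1$ we have $Q^k=K^{1/2}\widetilde Q^{k-1}K^{1/2}\Pi$. As $M$ is odd, the partial sums of $\sum_{m\ge1}\lambda^{Mm-1}$ are bounded by $2/c$ for $\lambda\in[-1,1-c]$. Therefore, on $\cG$, the variance of $\sum_\ell B_\ell'$ is at most
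$$Cq\,\bE[(B'_1)^2]\le Cq\cdot\delta\log N\cdot Mh=O(\delta\log^2N).$$
Since $\delta$ is arbitrary, \eqref{lln} follows.

By \eqref{sub}, we have $\max_{i\le j}I_i\le\sum_{\ell\le q}B_\ell+M\max_{i\le j}J_i$. The last term is $o_\P(\log N)$, because \eqref{L} implies $j\,\P(J>\delta\log N)\to0$ for every $\delta$. In the other direction, the variable
$$\sum_{\ell\le q}B_\ell+\sum_{i=qM+1}^jJ_i-I_j$$
is non-negative. By \eqref{ent2}, its mean under $\bP$ is at most $qH(M)+Mh-j\fh_\eta\le Cqh\log M+Mh$. We conclude with \eqref{lln} and Lemma~\ref{lem:entropy}, letting first $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Lower bound.}

\begin{lemma}\label{lem:lower}
For all $\eta$, $y$, $j\ge1$, $t>0$ and $\varepsilon\in(0,1)$,
$$\cD_{\bar y}(t)\ge\bP_y\Big(\max_{i\le j}I_i\le(1-\varepsilon)\log N\Big)-\P(T_j\le t)-jN^{-\varepsilon}.$$
\end{lemma}

\begin{proof}
Let $A$ be the set of $x$ such that $Q^i(y,x)\ge N^{\varepsilon-1}$ for some $1\le i\le j$. Then $|A|\le jN^{1-\varepsilon}$. Consider the half-edge on which the first crossing after time $t$ arrives. By \eqref{sub}, it lies in $A$ if $T_j>t$ and $\max_{i\le j}I_i\le(1-\varepsilon)\log N$. Its law is the image of $P_t(\bar y,\cdot)$ under a Markov kernel which maps $\pi$ to the uniform law on $\cH$. The claim follows.
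\end{proof}

Take $j=\lfloor(1-2\varepsilon)\alpha t_\star\rfloor$ and $t=(1-3\varepsilon)t_\star$. By Proposition~\ref{prop:conc}, $\cD_{\bar Y_0}(t)\to1$ in probability. The same then holds for $\cD(t)$.

\subsection{Upper bound.}

\begin{lemma}\label{lem:upper}
Let $E$ be an event determined by $\eta$ and $Y_0,\dots,Y_j$, such that
$$\bP_y(E,\ W_j=\zeta)\le1/N\qquad\text{for all }\eta,\ y,\ \zeta .$$
There is a function $\Xi$ of $(\eta,Y_0)$ with $\E[\Xi]\le Cj^2$ such that, on $\cG$, for all $0\le s\le t$,
$$\cD_{\bar Y_0}(t)\le\bP_{Y_0}(E^c)+\P(T_j>t-s)+\Xi\,e^{-c\alpha s}.$$
\end{lemma}

\begin{proof}
Let $\nu(x)=\bP_y(E,Y_j=x)$. Then $\sum_x\nu(x)^2$ is the probability that two independent walks from $y$ both satisfy $E$ and end at the same half-edge. If they end in the same copy, they have the same $W_j$, and this contributes at most $1/N$. Otherwise there is a collision. By Lemma~\ref{lem:coupling}, the variable $\Xi_0=(N\sum_x\nu(x)^2)^{1/2}$ has mean at most $Cj^2$.

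Let $A\subset V$, $f=\ind_A-\pi(A)$ and $f^*=\sup_{u\ge s}|P_uf|$. Stein's maximal inequality \cite{Stein} states that $\|\sup_{u\ge0}|P_ug|\|_{\ell^2(\pi)}\le C\|g\|_{\ell^2(\pi)}$ for every reversible Markov semigroup. With $g=P_sf$, it gives $\|f^*\|_{\ell^2(\pi)}\le Ce^{-c\alpha s}$ on $\cG$. By the strong Markov property at $T_j$,
$$\bE_y[f(X_t)]\le\bP_y(E^c)+\P(T_j>t-s)+\sum_x\nu(x)f^*(\bar x).$$
The last sum is at most $\Xi_0\|f^*\|_{\ell^2(\pi)}$ by the Cauchy--Schwarz inequality.
\end{proof}

Take $j=\lceil(1+\varepsilon)\alpha t_\star\rceil$, $E=\{I_j\ge\log N\}$, $s=\varepsilon t_\star$ and $t=(1+3\varepsilon)t_\star$. Then $\P(E^c)\to0$ by Proposition~\ref{prop:conc}. Also $j^2e^{-c\alpha s}\to0$, because $\alpha s\asymp j\to\infty$. Hence $\cD_{\bar Y_0}(t)\to0$ in probability. This proves cutoff from a typical vertex.

\subsection{The worst starting point.}

Assume one of the two additional hypotheses of the theorem. Fix $\varepsilon,\varepsilon'>0$ and an integer $k\ge1$, and put
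$$t_1=(1+\varepsilon)t_\star,\qquad s=\varepsilon't_\star,\qquad\theta=(\log N)^{-5}.$$
Note that $\alpha s\asymp\Lambda$ diverges and is $O(\log N)$.

Fix $v\in V$. We reveal the pairs that the walk from $v$ is likely to use. If $\cR$ is the set of half-edges revealed so far, let $T$ be the time of the first crossing through a half-edge outside $\cR$, and let $Z^*$ be that half-edge. The law of $(T,Z^*)$ depends only on the revealed pairs. As long as some $z\notin\cR$ has $\bP_v(T\le s,Z^*=z)>\theta$, we reveal $\eta(z)$ and add $z$ and $\eta(z)$ to $\cR$. Each such $z$ is used by time $s$ with probability more than $\theta$. So the procedure stops with
$$|\cR|\le2\alpha s/\theta\le(\log N)^7 .$$
Given its outcome, $\eta$ is a uniform pairing on $\cH\setminus\cR$.

Let $T'$ be the time of the $k$-th crossing after $T$. Let $A$ be the event that $T\le s$ and that, during these $k$ crossings, the lifted walk does not return to the copy it left at time $T$. Define
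$$F_v=\bE_v\big[\ind_A\,\cD_{X_{T'}}(t_1)\big].$$
A return has probability at most $2/3$. So the strong Markov property at $T'$ gives, for $t\ge t_1+2s$,
\begin{equation}\label{rec}
\cD_v(t)\le F_v+\bP_v(T>s)+\P(T_k>s)+\tfrac23\,\cD(t-2s).
\end{equation}

\begin{lemma}\label{lem:exit}
On $\cG$, $\max_v\bP_v(T>s)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\gg\log\log N$. Let $g(u)$ be the fraction of the half-edges of $u$ that lie in $\cR$. At time $t$, crossings through $\cR$ occur at mean rate $\alpha P_tg(v)$, and $P_tg(v)\le|\cR|/N+|\cR|^{1/2}e^{-c\alpha t}$ on $\cG$. If $T>s$, then the interval $[s/2,s]$ contains either no crossing or a crossing through $\cR$. Hence
$$\bP_v(T>s)\le e^{-\alpha s/2}+\alpha s\big(|\cR|/N+|\cR|^{1/2}e^{-c\alpha s/2}\big)\to0 .$$

Suppose now that the rows of $K$ are permutations of one another. By the first case we may assume that $h\ge\sqrt{\log N}$. Whatever the past, each step has $J_i\ge h/2$ with the same probability $p$. For every $\delta>0$, condition \eqref{L} gives $h/2\le\delta p\log N+o(h)$, so $p\Lambda\to\infty$. With high probability, such a step therefore occurs before time $s$. The probability that one of the first $2\alpha s$ steps is of this kind and goes through $\cR$ is at most $2\alpha s|\cR|e^{-h/2}=o(1)$.
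\end{proof}

\begin{lemma}\label{lem:mean}
Uniformly in $v$ and in the outcome of the procedure, the conditional mean of $F_v$ is at most $C\,0.98^k+o(1)$.
\end{lemma}

\begin{proof}
Condition also on $T\le s$ and $Z^*=z$. Let $\eta_0$ be a uniform pairing of $\cH$, and let $y$ be independent of it and uniform outside $\cR\cup\{z\}$. Force the revealed pairs and the pair $\{z,y\}$ into $\eta_0$ one at a time, each by a switching. This produces $\eta$ with the correct conditional law. The two pairings agree outside $\cR'\cup\{y,\eta_0(y)\}$, where $\cR'$ is the union of $\cR\cup\{z\}$ and its image under $\eta_0$.

After time $T$, the walk starts from $y$. Couple it with the walk on $\eta_0$ started at $y$, until the first crossing through a half-edge of $\cR'\cup\{y,\eta_0(y)\}$. Up to an error $o(1)$ we may take $y$ uniform on $\cH$, so that the second walk is stationary given $\eta_0$. We follow it for $k$ crossings and then for a time $t_1$. The coupling can end during this period in only four ways.
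\begin{itemize}
\item A half-edge of $\cR'$ is used. By stationarity this has probability $O(|\cR|\log N/N)$.
\item The half-edge $y$ is used from a copy other than the root, or $\eta_0(y)$ is used. As $y$ has not been used before, this is a collision. It has probability $o(1)$ by Lemma~\ref{lem:coupling}.
\item The half-edge $y$ is used from the root after more than $k$ crossings. This has probability at most $C\,0.98^k$ by Lemma~\ref{lem:drift}.
\item The half-edge $y$ is used from the root within $k$ crossings. This is a return, so $A$ does not occur.
\end{itemize}
For each vertex $u$, the values of $\cD_u(t_1)$ for $\eta$ and $\eta_0$ differ by at most the probability that the coupling started at $u$ ends by time $t_1$. So the mean of $F_v$ is at most $C\,0.98^k+o(1)$, plus the mean of $\cD_u(t_1)$ for $\eta_0$ with $u\sim\pi$. This last term tends to $0$ by cutoff from a typical vertex.
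\end{proof}

\begin{lemma}\label{lem:tal}
With high probability, $\max_vF_v\le C\,0.98^k+o(1)$.
\end{lemma}

\begin{proof}
Fix $v$ and condition on the outcome of the procedure. Let $a_z(\eta)$ be the expected number of crossings through $z$ during $[T,T'+t_1]$, counted on the event $\{T\le s\}$. If $\eta'$ is another pairing with the same revealed pairs, coupling the two walks gives
$$F_v(\eta)\le F_v(\eta')+\sum_{z:\ \eta(z)\ne\eta'(z)}a_z(\eta).$$
We have $\sum_za_z\le k+1+\alpha t_1$. On $\{T\le s\}$, the law of $Z^*$ is at most $\theta$ at every point. This bound is preserved by $K$ and $\Pi$, and the bound $\theta\bd(\cdot)$ is preserved by $P_t$. Hence $a_z\le(k+1+\alpha t_1)\theta$, and $\sum_za_z^2=O(\log^{-3}N)$.

Talagrand's inequality \cite[Theorem 5.1]{Tal} states that, for a uniform permutation $\sigma$ and a set $\mathcal A$ of permutations,
$$\P(\mathcal A)\,\E\big[e^{d_T(\sigma,\mathcal A)^2/16}\big]\le1,\qquad d_T(\sigma,\mathcal A)=\sup_{\|\beta\|_2\le1}\ \min_{\sigma'\in\mathcal A}\sum_{i:\ \sigma(i)\ne\sigma'(i)}|\beta_i| .$$
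Generate the pairing of $\cH\setminus\cR$ by pairing the entries $2i-1$ and $2i$ of a uniform ordering $\sigma$. Let $\mu$ be the conditional mean of $F_v$, and $\mathcal A=\{F_v\le2\mu\}$, so that $\P(\mathcal A)\ge1/2$. Use weights $\beta_i$ proportional to $a_{\sigma(i)}+a_{\eta(\sigma(i))}$. For each fixed $\delta>0$ we obtain
$$\P(F_v>2\mu+\delta)\le2e^{-c_\delta\log^3N}.$$
We conclude by a union bound over $v$ and Lemma~\ref{lem:mean}.
\end{proof}

Now take $\varepsilon'=\varepsilon/(2k)$ and apply \eqref{rec} $k$ times. With high probability,
$$\cD((1+2\varepsilon)t_\star)\le C\,0.98^k+(2/3)^k+o(1).$$
Since $k$ is arbitrary, this completes the proof of Theorem~\ref{thm:cutoff}.\qed

\section{Proofs of Theorems~\ref{thm:no} and~\ref{thm:profile}}

\subsection{Absence of cutoff.}

When \eqref{L} fails, a few exceptional steps can mix the walk much earlier than usual.

\begin{proposition}\label{prop:early}
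Assume \eqref{kappa}, and that $\E[J\ind_{J>\delta\log N}]\ge\delta h$ for a fixed $\delta>0$. There is a constant $C_\delta$ with the following property. For every $\varepsilon\in(0,1)$ there are $c_1,C_1>0$, depending on $\varepsilon$ and $\delta$, such that for large $N$,
$$\E\Big[\cD_{\bar Y_0}\Big(\frac{C_\delta\varepsilon\Lambda+C_1}\alpha\Big)\Big]\le1-c_1 .$$
\end{proposition}

\begin{proof}
Call step $i$ \emph{large} if $J_i>\delta\log N$. Let $k=\lceil2/\delta\rceil$, $m=\lceil\varepsilon\Lambda\rceil$, and let $j=O(\log N)$ be chosen below. Let $E$ be the event that there are at least $k$ large steps $i\le j$ for which $Z_i$ is a letter of the reduced word $\omega_j$. Fix a reduced word with at most $j$ letters. Whatever the past, a step is large and uses one of these letters with probability at most $jN^{-\delta}$. Hence, for large $N$,
$$\bP_y(E,\ W_j=\zeta)\le j^{2k}N^{-k\delta}\le1/N .$$

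We bound $\P(E)$ from below in the ideal model of Section~\ref{sec:coupling}. When the walk first reaches depth $\ell\ge1$, it enters a new copy through a uniform half-edge. By \eqref{tail} and the hypothesis, its next step is large and goes to depth $\ell+1$ with probability at least $\delta/(4\Lambda)$. We call $\ell$ \emph{lucky} if this happens and an independent coin shows heads. The coin is tuned so that $\ell$ is lucky with probability exactly
$$p=\frac1m\min\Big\{\frac16,\frac{\varepsilon\delta}4\Big\}.$$

A \emph{round} starts when some depth $\ell$ is first reached. It succeeds if a lucky depth $\ell'<\ell+m$ is found before the walk returns to depth $\ell-1$. In that case the next round starts one step after the first such $\ell'$ is reached, at depth $\ell'+1$. The walk never returns to depth $\ell-1$ with probability at least $1/3$. So, given the previous rounds, a round succeeds with probability at least
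$$\sum_{i=0}^{m-1}\Big(\frac13-ip\Big)p\ge\frac{mp}6 .$$
Start the first round at depth $1$. With probability at least $c_2=\frac13(mp/6)^k$, the first $k$ rounds succeed and the walk never goes back through the last lucky step. The constant $c_2$ depends only on $\varepsilon$ and $\delta$.

On this event, the $k$ lucky letters stay in the reduced word forever, and they are all in place once depth $km+1$ is reached. By Lemma~\ref{lem:drift}, this depth is reached within $j=Ckm+C_2$ steps except with probability $c_2/2$, for a suitable $C_2=C_2(\varepsilon,\delta)$. The true walk agrees with the ideal one for $j$ steps with high probability. Therefore $\P(E)\ge c_2/2-o(1)$.

Apply Lemma~\ref{lem:upper} with $\alpha s=j+C_3$ and $\alpha t=3j+2C_3$. The last two terms in that lemma have mean at most $1/C_3+Ce^{-cC_3}$, which is below $c_2/4$ for large $C_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
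Pass to a subsequence on which Proposition~\ref{prop:early} applies. Let $j=\lfloor\Lambda/8\rfloor$. By \eqref{sub} and Markov's inequality, $\max_{i\le j}I_i\le\frac12\log N$ with probability at least $3/4$. Lemma~\ref{lem:lower} then gives $\E[\cD_{\bar Y_0}(\Lambda/(16\alpha))]\ge3/4-o(1)$. So cutoff would force $\E[\cD_{\bar Y_0}(\Lambda/(32\alpha))]\to1$. Since $\Lambda\to\infty$, this contradicts Proposition~\ref{prop:early} with $\varepsilon$ small.
\end{proof}

\subsection{The profile.}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $j\asymp\Lambda$ and $\Sigma_j=J_1+\dots+J_j$. By \eqref{sub}, $\max_{i\le j}I_i\le\Sigma_j$. Since $r\to0$ and $h\to\infty$, \eqref{ent1} gives
\begin{equation}\label{close}
\bE[\Sigma_j-I_j]\le j(rh+\log2)=o(\log N).
\end{equation}

Run two walks from the same uniform $Y_0$, with sums $\Sigma_j$ and $\Sigma_j'$, and couple them with the ideal model. By \eqref{tail} we may truncate all information values at $2\log N$. The failure of the coupling then affects the expectations below by $o(1)$. Call a step \emph{fresh} if the previous step of the same walker discovered a copy. The information values of the successive fresh steps are independent copies of $J$.

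A walk is in a copy that it has already visited with probability at most $\rho/(1-\rho)=o(1)$. At step $i$, the second walk is in a copy visited by the first with probability at most $(j+1)\rho^i$. So the expected number of steps that are not fresh is $o(j)$. All $2j$ steps have total mean information $2jh$, so those that are not fresh contribute $o(jh)$. Replacing their values by independent copies of $J$ also adds $o(jh)$ in mean. Thus $(\Sigma_j,\Sigma'_j)$ is within $o_\P(\log N)$ of two independent copies of $S_j$. Computing first and second moments shows that, for every bounded Lipschitz function $\psi$,
$$\bE_{Y_0}\big[\psi(\Sigma_j/\log N)\big]-\E\big[\psi(S_j/\log N)\big]\to0\quad\text{in probability.}$$

The lower bound now follows from Lemma~\ref{lem:lower} with $j=\lceil(1+\varepsilon)u\Lambda\rceil$ and $\varepsilon/2$ in place of $\varepsilon$. The upper bound follows from \eqref{close} and Lemma~\ref{lem:upper}, with $j=\lfloor(1-\varepsilon)u\Lambda\rfloor$, $E=\{I_j\ge\log N\}$ and $\alpha s=\varepsilon u\Lambda/2$.
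\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

In example (A), we identify $\cH$ with $V$. The largest entry of $K$ is on the diagonal, and
$$\frac1{K(x,x)}=\min_{f:\ f(x)=1}\Big\{\sum_yf(y)^2+\frac1\alpha\sum_{\{y,z\}\text{ edge}}(f(y)-f(z))^2\Big\}.$$
Keep only a three-vertex path containing $x$. For $\alpha\le1/10$, the minimum is at least $341/131$ if $x$ is an endpoint, and at least $31/11$ otherwise. This proves \eqref{kappa}. Keeping larger subtrees shows that $\kappa\to0$ if $G$ is connected and $\alpha\to0$.

Let $\Delta$ bound the degrees of $G$; constants may now depend on $\Delta$. Let $(\xi_t)$ be the stationary walk with generator $L$, and let $T$ be an independent exponential time of rate $\alpha$. Define
$$\sg(x,y)=-\log\P_x(\xi\text{ visits }y\text{ before time }T).$$
This function is non-negative and satisfies the triangle inequality. It is at most $\log(\Delta+1)$ on edges. By the strong Markov property, we may take
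\begin{equation}\label{green}
J=\sg(\xi_0,\xi_T)-\log K(\xi_T,\xi_T).
\end{equation}
The last term lies between $0$ and $\log(1+\Delta/\alpha)$. In particular $h\le C/\alpha$.

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Since $\Lambda\ge c\alpha\log N$, the first two claims follow from Theorem~\ref{thm:cutoff} once we check \eqref{L} for $\alpha\gg1/\log N$.

The function $\varphi(t)=\E[\sg(\xi_0,\xi_t)]$ is subadditive, and $\int_0^\infty\alpha e^{-\alpha t}\varphi(t)\,dt\le h$. Hence $\varphi(t)\le\frac2t\int_0^t\varphi\le2e^2h$ for $1\le\alpha t\le2$, and so $\varphi(t)\le2e^2h\,\alpha t$ for $\alpha t\ge1$. By stationarity, the last term of \eqref{green} has mean at most $h$ given $T$.

Let $a=c_0\delta\alpha\log N$, with $c_0$ a small constant. Then $a\to\infty$, and
$$\E[J\ind_{\alpha T>a}]\le Ch(1+a)e^{-a}=o(h).$$
If $\alpha T\le a$ and $J>\delta\log N$, then $\xi$ makes at least $\delta\log N/(2\log(\Delta+1))$ moves by time $c_0\delta\log N$. For small $c_0$, this has probability at most $N^{-c\delta}$. By \eqref{tail}, its contribution to the mean of $J$ is $o(1)$. This proves \eqref{L}.

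For the converse, let $G$ consist of a bounded-degree expander on $m\sim N/\sqrt{\log N}$ vertices and of disjoint triangles. Then $h\le\log3+(m/N)\log N=O(\sqrt{\log N})$, so $\Lambda\to\infty$. Start $\xi$ in the expander. With probability more than $3/4$ we have $T\ge1/(4\alpha)\ge c'\log N$. On this event $\xi_T$ takes each value with probability at most $N^{-2\delta}$, for some fixed $\delta>0$. At most $N^\delta$ entries of a row of $K$ are $\ge N^{-\delta}$, so $J>\delta\log N$ with probability at least $1/2$. Hence $\E[J\ind_{J>\delta\log N}]\ge\frac\delta2(m/N)\log N$, which is of order at least $h$. Theorem~\ref{thm:no} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
The rows of $K$ are permutations of one another, so it is enough to check \eqref{L}. The diagonal of $K$ is constant. Hence $\sg$ is symmetric, and the last term of \eqref{green} is a constant at most $h$.

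Let $\sg^*=\sup_{t\le T}\sg(\xi_0,\xi_t)$. From any starting point, $\P(\sg(\xi_0,\xi_T)\ge4h)\le1/4$. Apply the strong Markov property at the first time the displacement reaches $8h$, and use that $T$ is memoryless. This gives $\frac34\P(\sg^*\ge8h)\le\frac14$. Repeating at successive exit times gives
$$\P\big(\sg^*\ge\ell(8h+\log(\Delta+1))\big)\le3^{-\ell},\qquad\ell\ge1 .$$
So $J/h$ is uniformly integrable, and \eqref{L} follows from $h=o(\log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:config}]
Here $J$ has the law of $\log D$, so the stated condition is \eqref{L}. Theorem~\ref{thm:cutoff} gives both positive claims. If \eqref{L} fails, pass to a subsequence on which Proposition~\ref{prop:early} applies and $\Lambda$ either diverges or is bounded. In the first case, Theorem~\ref{thm:no} rules out cutoff. In the second case, Proposition~\ref{prop:early} shows that a cutoff time would be bounded. This is impossible, because $\cD_v(t)\ge e^{-t}-\pi(v)=e^{-t}-o(1)$.
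\end{proof}

\end{document}
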